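\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\FH}{\mathrm{FH}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
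\DeclareMathOperator{\id}{id}

\title[Levi decomposition via boundaries]{A Levi decomposition for compact quantum groups via boundaries of Drinfeld doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to every compact quantum group $G$ a canonical Levi subgroup, whose homogeneous space is the largest one that is a boundary for the Drinfeld double.
We also show that the Furstenberg--Hamana boundary of the double has exactly one quotient that is a boundary for $\hat G$.
In the weakly amenable case this quotient is a topological model for the Poisson boundary of the random walk defined by the opposite $q$-traces.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about what the boundary of the representation category of a compact quantum group says about the quantum group itself.

For a semisimple Lie group, the theory of Furstenberg and Moore identifies the boundaries with the quotients by parabolic subgroups, see~\cite{Fu}.
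A parabolic subgroup has an amenable unipotent radical, and its own boundary theory is that of its Levi factor.
In the other direction, a lattice has no such radical, and it acts minimally on all these boundaries.

The quantum side of the story began with Izumi's computation of the Poisson boundary of the dual of $\mathrm{SU}_q(2)$~\cite{Iz}.
It was extended to $\mathrm{SU}_q(n)$ in~\cite{INT}, and to coamenable quantum groups by Tomatsu~\cite{To2} and by Neshveyev and Yamashita~\cite{NY2,NY3}.
In each case the answer is $G/K$, where $K$ is the maximal Kac subgroup of $G$.
These results rely on coamenability in an essential way.

Topological boundaries were introduced later through injective envelopes.
Kalantar, Kasprzak, Skalski and Vergnioux constructed the Furstenberg--Hamana boundary $\partial_\FH\hat G$ of the discrete dual, and related it to traces and simplicity~\cite{KKSV}.
Habbestad, Hataishi and Neshveyev constructed the boundary $\partial_\FH D(G)$ of the Drinfeld double, and computed it in many examples~\cite{HHN}.
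Hataishi and Yamashita then proved that all $D(G)$-boundaries are determined by the category $\Rep(G)$~\cite{HY}.

The boundary of $\hat G$ is not determined by this category.
For instance, it is trivial for $\mathrm{SU}_q(2)$, while the duals of the monoidally equivalent quantum groups $O_F^+$, with $F$ of size at least $3$, act faithfully on theirs~\cite{KKSV}.
Our aim is to describe, for arbitrary $G$, how $C(G)$ and $\partial_\FH \hat G$ are positioned relative to $\partial_\FH D(G)$.
It turns out that $\hat G$ behaves inside $D(G)$ like a cocompact subgroup of a parabolic subgroup.

The paper is organized as follows.
Section~\ref{sec:prelim} fixes notation.
In Section~\ref{sec:maps} we compare the two Furstenberg--Hamana boundaries.

\begin{theoremAlph}[Theorems~\ref{thm:pi} and~\ref{thm:coam}]\label{thmA}
For every compact quantum group $G$ there is exactly one $\hat G$-equivariant ucp map
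\[
 \pi\colon C(\partial_\FH D(G)) \to C(\partial_\FH \hat G).
\]
It is a $*$-homomorphism, and its kernel contains every proper closed $\hat G$-invariant ideal.
It is injective if $G$ is of Kac type.
It is scalar valued if and only if $G$ is coamenable.
\end{theoremAlph}

Call $G$ \emph{cuspidal} if $C(G/H)$ is not a $D(G)$-boundary for any proper closed quantum subgroup $H$.
Our main result, proved in Section~\ref{sec:levi}, says that every compact quantum group is built from a cuspidal one and an amenable part, in a unique way.

\begin{theoremAlph}[Theorems~\ref{thm:levi} and~\ref{thm:radical}, Proposition~\ref{prop:kac}]\label{thmB}
Every compact quantum group $G$ has a unique cuspidal closed quantum subgroup $L$ such that $C(G/L)$ is a $D(G)$-boundary.
It has the following properties.
\begin{enumerate}
\item $C(G/H)$ is a $D(G)$-boundary if and only if $L \subset H$.
\item $C(G/L)$ is nuclear, and the restriction map extends to the reduced algebras, $C(G) \to C(L)$.
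\item $\hat G$ acts on $\partial_\FH\hat G$ through $\hat L$, and $\partial_\FH \hat G = \partial_\FH \hat L$.
\item $L$ contains the maximal Kac subgroup, and equals it when $G$ is coamenable.
\end{enumerate}
\end{theoremAlph}

We call $L$ the \emph{Levi subgroup} of $G$.
For coamenable $G$ one recovers the known identification of $\partial_\FH D(G)$ with $G/K$.

In Section~\ref{sec:poisson} we give a probabilistic meaning to the image of $\pi$.
Izumi's random walks are built from the $G$-invariant $q$-traces $\Tr(\rho^{-1}\,\cdot)$.
The opposite $q$-traces $\Tr(\rho\,\cdot)$ define walks whose Markov operators do not commute with $G$ in general, so the categorical description of~\cite{NY3} does not apply to them.

\begin{theoremAlph}[Theorem~\ref{thm:poisson}]\label{thmC}
Let $\mu$ be an ergodic probability measure on $\Irr(G)$ with full support.
Then $C(\partial_\FH D(G))$ has a unique stationary state for the opposite random walk defined by $\mu$.
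Its Poisson integral identifies the image of $\pi$ with a weakly dense C$^*$-subalgebra of the Poisson boundary of this walk.
In particular, this Poisson boundary is trivial if and only if $G$ is coamenable.
\end{theoremAlph}

Section~\ref{sec:cat} gives the form of Theorem~\ref{thmB} that does not need a fiber functor.

\begin{theoremAlph}[Theorem~\ref{thm:cat}]
Let $\cC \subset \cD$ be a dominant inclusion of rigid C$^*$-tensor categories with simple units.
There is a unique intermediate tensor category which is a boundary of $\cC$ and over which $\cD$ is cuspidal.
It has the same Furstenberg--Hamana boundary as $\cC$.
\end{theoremAlph}

One motivation for this work is the question whether nuclearity of $C(G)$ implies coamenability of $G$, see~\cite{NV,AS}.
We do not answer it.
What we obtain is a reduction: the answer is positive if and only if every cuspidal quantum group with nuclear reduced algebra is of Kac type (Corollary~\ref{cor:nuc}).

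Several ideas used below come from earlier work.
Proposition~\ref{prop:unique} is a quantum version of Furstenberg's lemma on equivariant maps from a minimal space to the measures on a boundary~\cite{Fu}.
Deducing multiplicativity from the existence of a faithful left inverse is a device familiar from~\cite{INT,To2,NY3}.
For $q$-deformations, product states built from the opposite $q$-trace appear in~\cite{PP,Sa}.

\section{Preliminaries}\label{sec:prelim}

All C$^*$-algebras are unital, and their tensor products are minimal.
We freely use the Schwarz inequality and multiplicative domains for unital completely positive (ucp) maps.

\subsection{Quantum groups}

Our conventions are those of~\cite{NT,HHN,HY}.
We write $\cO(G)$ for the Hopf $*$-algebra of a compact quantum group $G$, and $C(G)$ for its \emph{reduced} completion.
The counit, antipode, Haar state and Woronowicz character are denoted by $\eps$, $S$, $h$ and $\rho$.
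We regard $\ell^\infty(\hat G) = \ell^\infty\text{-}\bigoplus_{s\in\Irr(G)}\cB(H_s)$ as a space of functionals on $\cO(G)$.
It has coproduct $\hat\Delta$ and counit $\hat\eps$, and we put $W = \bigoplus_s (U_s)_{21}$.

On $\cB(H_s)$ consider the faithful states
\[
 \phi_s = \frac{\Tr(\rho_s^{-1}\,\cdot)}{\Tr \rho_s}, \qquad \check\phi_s = \frac{\Tr(\rho_s\,\cdot)}{\Tr\rho_s}.
\]
The orthogonality relations say that
\begin{equation}\label{eq:orth}
 (\id\otimes h)(U_s^*(T\otimes 1)U_s) = \phi_s(T)1, \qquad (\id\otimes h)(U_s(T\otimes 1)U_s^*) = \check\phi_s(T)1.
\end{equation}
There is an algebra automorphism $\kappa$ of $\cO(G)$ such that $h(xy) = h(y\kappa(x))$, and it satisfies $\eps\kappa = \rho^2$.
Since $h$ is faithful, every functional on a finite dimensional subspace of $\cO(G)$ has the form $h(c\,\cdot)$ with $c \in \cO(G)$.

A closed quantum subgroup $H$ is given by a surjective Hopf $*$-homomorphism $r_H\colon \cO(G)\to\cO(H)$.
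The map $E_H = (\id\otimes h_H r_H)\Delta$ has image
\[
 \cO(G/H) = \{a \in \cO(G) : (\id\otimes r_H)\Delta(a) = a\otimes 1\},
\]
and extends to the $h$-preserving conditional expectation of $C(G)$ onto the closure $C(G/H)$.
We have
\begin{equation}\label{eq:ker}
 \ker r_H = \cO(G)\,\bigl(\cO(G/H)\cap\ker\eps\bigr).
\end{equation}
The inclusion $\supset$ is clear.
Given $x\in\ker r_H$, choose $y \in \cO(G)$ such that $h_H(r_H(y)\,\cdot)$ agrees with the counit on the second legs of $(\id\otimes r_H)\Delta(x)$.
Then $x = S(y_{(1)})E_H(y_{(2)}x)$ and $\eps E_H(y_{(2)}x) = h_Hr_H(y_{(2)}x) = 0$.
By~\eqref{eq:ker}, we have $H \subset H'$ if and only if $\cO(G/H')\subset\cO(G/H)$.

\subsection{Actions}

A \emph{$\hat G$-algebra} is a C$^*$-algebra $B$ with a right action $\beta$ of $\hat G$.
It is an $\cO(G)$-module algebra by $f\rhd b = (\id\otimes f)\beta(b)$.
A \emph{Yetter--Drinfeld algebra} is a $\hat G$-algebra $A$ with a continuous injective coaction $\alpha\colon A\to C(G)\otimes A$ such that
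\begin{equation}\label{eq:YD}
 \alpha(f\rhd a) = f_{(1)}a_{(1)}S(f_{(3)})\otimes (f_{(2)}\rhd a_{(2)})
\end{equation}
for all regular $a$, where $\alpha(a) = a_{(1)}\otimes a_{(2)}$.
By a \emph{$\hat G$-map} or a \emph{$D(G)$-map} we mean a ucp map which is equivariant for $\hat G$ or for both actions, respectively.

Two basic Yetter--Drinfeld algebras are $C(G)$, with $\alpha=\Delta$ and $f\rhd a = f_{(1)}aS(f_{(2)})$, and the regular part $\cR(\ell^\infty(\hat G))$, with $\beta=\hat\Delta$ and $\alpha(x) = W^*(1\otimes x)W$.
By~\cite[Theorem 3.1]{NY1}, the unital C$^*$-subalgebras of $C(G)$ invariant under both actions are exactly the algebras $C(G/H)$.

A state $\nu$ on a $\hat G$-algebra $B$ has the Poisson integral $P_\nu = (\nu\otimes\id)\beta$, which is a $\hat G$-map $B\to\ell^\infty(\hat G)$.
For a Yetter--Drinfeld algebra $A$, the assignment $\nu\mapsto P_\nu$ is a bijection between the $G$-invariant states on $A$ and the $D(G)$-maps $A\to\cR(\ell^\infty(\hat G))$~\cite[Proposition 2.5]{HHN}.

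\subsection{Boundaries}

A \emph{$\hat G$-boundary} is a $\hat G$-algebra on which every $\hat G$-map is completely isometric, and \emph{$D(G)$-boundaries} are defined in the same way.
It is enough to test this on Poisson integrals.
Since states and $G$-invariant states extend, invariant unital subalgebras of boundaries are boundaries.
Throughout we write
\[
 I = C(\partial_\FH\hat G), \qquad Z = C(\partial_\FH D(G)).
\]
Thus $I$ is the unique $\hat G$-injective $\hat G$-boundary~\cite{KKSV}, and $Z$ is the unique $D(G)$-injective $D(G)$-boundary.
The identity is the only $D(G)$-map $Z\to Z$~\cite[Section 2]{HHN}.

By injectivity there is a $D(G)$-map
\[
 \Theta\colon C(G)\to Z.
\]
It is unique.
Indeed, if $\omega$ is a $G$-invariant state on $Z$, then $P_\omega$ is injective, and $P_\omega\Theta = P_h$ because $h$ is the only $G$-invariant state on $C(G)$.

\section{Equivariant maps on $D(G)$-boundaries}\label{sec:maps}

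For a $\hat G$-algebra $B$, let $\Ind B$ be the Yetter--Drinfeld algebra $C(G)\otimes B$ with the actions $\Delta\otimes\id$ and $W_{13}(\id\otimes\beta)(\cdot)W_{13}^*$.
In terms of the module structure,
\begin{equation}\label{eq:ind}
 f\rhd(a\otimes b) = f_{(1)}aS(f_{(3)})\otimes(f_{(2)}\rhd b).
\end{equation}
It contains $C(G) = C(G)\otimes 1$ as a Yetter--Drinfeld subalgebra, and its $G$-invariant states are those of the form $h\otimes\nu$.

Let $A$ be a Yetter--Drinfeld algebra and $\chi\colon A\to B$ a $\hat G$-map.
By~\eqref{eq:YD} and~\eqref{eq:ind},
\[
 \tilde\chi = (\id\otimes\chi)\alpha\colon A\to\Ind B
\]
is a $D(G)$-map.
On regular elements we have $\chi = (\eps\otimes\id)\tilde\chi$.
Hence $\tilde\chi$ determines $\chi$, and one of them is multiplicative if and only if the other is.

\begin{lemma}\label{lem:faithful}
Let $\nu$ be a state on a $\hat G$-algebra $B$.
Then
\begin{equation}\label{eq:opp}
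 P_{h\otimes\nu}(1\otimes b)_s = \check\phi_s(P_\nu(b)_s)1 \qquad (b \in B,\ s\in\Irr(G)).
\end{equation}
If $P_\nu$ is faithful, so is $P_{h\otimes\nu}$.
If $B$ is a $\hat G$-boundary, every $D(G)$-map defined on $\Ind B$ is faithful.
\end{lemma}

\begin{proof}
The left hand side of~\eqref{eq:opp} equals $(\id\otimes h)(U_s(P_\nu(b)_s\otimes1)U_s^*)$, so the formula follows from~\eqref{eq:orth}.

Suppose that $P_\nu$ is faithful and that $P_{h\otimes\nu}(y) = 0$ for some $y\ge0$.
The $G$-average of $y$ is $1\otimes b$, where $b = (h\otimes\id)(y)\geq 0$.
By equivariance $P_{h\otimes\nu}(1\otimes b) = 0$, and then $P_\nu(b) = 0$ by~\eqref{eq:opp}.
Thus $b=0$, and $y=0$ because $h\otimes\id$ is faithful.

For the last claim, compose the given map with the Poisson integral of a $G$-invariant state on its target.
The result has the form $P_{h\otimes\nu}$, and $P_\nu$ is isometric when $B$ is a boundary.
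\end{proof}

\begin{proposition}\label{prop:unique}
Let $A$ be a $D(G)$-boundary, and let $C$ be a Yetter--Drinfeld algebra admitting a faithful $D(G)$-map $E\colon C\to Z$.
Then there is at most one $D(G)$-map $A\to C$, and any such map is a $*$-homomorphism.
This applies to $C = \Ind B$ for every $\hat G$-boundary $B$.
\end{proposition}

\begin{proof}
First consider a $D(G)$-map $i\colon A\to Z$.
Here we follow the argument of~\cite[Theorem 6.2]{HY}.
By~\cite[Section 3]{HY}, $A$ is a Yetter--Drinfeld subalgebra of a $D(G)$-injective algebra $M$.
As $i$ is completely isometric, there is a $D(G)$-map $\Phi\colon Z\to M$ such that $\Phi i$ is the inclusion.
Take any $D(G)$-map $\Psi\colon M\to Z$.
Then $\Psi\Phi=\id$, and so
\[
 i(a^*a) = \Psi(a^*a) = \Psi\bigl(\Phi(i(a))^*\Phi(i(a))\bigr) \le \Psi\Phi\bigl(i(a)^*i(a)\bigr) = i(a)^*i(a).
\]
Together with the Schwarz inequality this shows that $i$ is multiplicative.

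Now let $\theta\colon A\to C$ be a $D(G)$-map.
Since $E\theta$ is multiplicative,
\[
 0\le E\bigl(\theta(a^*a)-\theta(a)^*\theta(a)\bigr)\le E\theta(a^*a)-E\theta(a)^*E\theta(a) = 0.
\]
As $E$ is faithful, $\theta$ is multiplicative.

If $\theta_1$ and $\theta_2$ are two such maps, then $(\theta_1+\theta_2)/2$ is multiplicative as well.
For selfadjoint $a$ this gives $(\theta_1(a)-\theta_2(a))^2=0$, so $\theta_1=\theta_2$.
The last claim follows from the injectivity of $Z$ and Lemma~\ref{lem:faithful}.
\end{proof}

\begin{theorem}\label{thm:pi}
There is a unique $\hat G$-map $\pi\colon Z\to I$.
It is a $*$-homomorphism, and its kernel $J$ is the largest proper closed $\hat G$-invariant ideal of $Z$.
Moreover, the formula
\[
 \Xi(z) = \Theta(S(z_{(1)}))\,z_{(2)}
\]
on regular elements extends to a ucp map $\Xi\colon Z \to Z$, and $J = \{z : \Xi(z^*z)=0\}$.
If $G$ is of Kac type, then $J=0$.
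\end{theorem}

\begin{proof}
The map exists because $I$ is injective.
Applying Proposition~\ref{prop:unique} to $\tilde\pi\colon Z\to\Ind I$, we see that it is unique and multiplicative.
If $J'$ is a proper closed invariant ideal, there is a $\hat G$-map $Z/J'\to I$.
Its composition with the quotient map must be $\pi$, so $J'\subset J$.

Let $E\colon\Ind I\to Z$ be a $D(G)$-map.
Then $E\tilde\pi=\id$, so $\tilde\pi(Z)$ lies in the multiplicative domain of $E$.
Also $E(a\otimes1) = \Theta(a)$ by the uniqueness of $\Theta$.
For regular $z$ we have $1\otimes\pi(z) = (S(z_{(1)})\otimes1)\tilde\pi(z_{(2)})$, whence $\Xi(z) = E(1\otimes\pi(z))$.
Since $E$ is faithful, this gives the description of $J$.

If $G$ is of Kac type, then $h(f\rhd a) = \eps(f)h(a)$, so $\Theta = h(\cdot)1$.
In this case $\Xi = (h\otimes\id)\alpha$, which is faithful.
\end{proof}

We put $Z_0 = \pi(Z)$.
It is a $\hat G$-boundary, being an invariant subalgebra of $I$.
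As a boundary has no nontrivial invariant ideals, $Z_0$ is the only nonzero quotient of $Z$ with this property.

The next lemma says that, in the ergodic case, $Z$ supplies the Radon--Nikodym derivatives for the action of $\hat G$.

\begin{lemma}\label{lem:RN}
Suppose that $G$ acts ergodically on $Z$, with invariant state $\omega$.
Let $B$ be a $\hat G$-algebra, $\sigma\colon Z\to B$ a multiplicative $\hat G$-map, and $F\colon\Ind B\to Z$ a $D(G)$-map.
Write $\omega F = h\otimes\nu$.
Then for each $f\in\cO(G)$ there is $z\in Z$ such that
\[
 \nu(f\rhd b) = \nu(\sigma(z)b)\qquad(b\in B).
\]
\end{lemma}

\begin{proof}
Let $g\in\cO(G)$.
The functional $\omega(g\rhd\cdot)$ factors through finitely many components of the $G$-equivariant map $P_\omega$, so it vanishes on all but finitely many spectral subspaces of $Z$.
These subspaces are finite dimensional by ergodicity~\cite{Bo}, and $\omega$ is faithful.
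Hence $\omega(g\rhd\cdot) = \omega(w\,\cdot)$ for some regular $w\in Z$.

As $F\tilde\sigma=\id$, the algebra $\tilde\sigma(Z)$ is in the multiplicative domain of $F$.
For $c\in\cO(G)$ and $b\in B$ we therefore have
\[
 \omega F(g\rhd(c\otimes b)) = \omega(wF(c\otimes b)) = \omega F(\tilde\sigma(w)(c\otimes b)).
\]
By~\eqref{eq:ind} this reads
\[
 h\bigl(c\,S(g_{(3)})\kappa(g_{(1)})\bigr)\,\nu(g_{(2)}\rhd b) = \nu(\sigma(z)b), \qquad z = h(w_{(1)}c)\,w_{(2)}.
\]
Choose $c$ such that $h(c\,\cdot)$ agrees with $\eps$ on the finitely many elements $S(g_{(3)})\kappa(g_{(1)})$ that occur.
The left hand side becomes $\nu(f\rhd b)$ with $f = \eps\kappa(g_{(1)})\,g_{(2)}$.
The character $\eps\kappa$ is invertible for convolution, so every $f \in \cO(G)$ arises in this way.
\end{proof}

\begin{theorem}\label{thm:coam}
We have $Z_0=\C$ if and only if $G$ is coamenable.
\end{theorem}

\begin{proof}
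By~\cite{To1}, $G$ is coamenable if and only if $\ell^\infty(\hat G)$ has an invariant state.
If there is such a state, its composition with a Poisson integral is a $\hat G$-map $I\to\C$.
This map is isometric, so $I=\C$.

Conversely, suppose that $Z_0=\C$.
Then $\tilde\pi$ embeds $Z$ into $C(G)$, so $G$ acts ergodically on $Z$.
Apply Lemma~\ref{lem:RN} with $B=\ell^\infty(\hat G)$, $\sigma=\pi(\cdot)1$, and any $F$, which exists by injectivity.
We get $\nu(f\rhd b) = \pi(z)\nu(b)$ for all $b$.
Taking $b=1$ gives $\pi(z) = \eps(f)$, so $\nu$ is invariant.
\end{proof}

\section{The Levi subgroup}\label{sec:levi}

\subsection{Construction}

Consider the canonical $\hat G$-map $\psi = \pi\Theta\colon C(G)\to I$.
Note that $\tilde\psi = \tilde\pi\Theta$, and that $\tilde\pi$ is an injective $*$-homomorphism.

\begin{lemma}\label{lem:L}
There is a closed quantum subgroup $L$ of $G$ such that
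\[
 \cO(G/L) = \{a\in\cO(G) : \tilde\psi(a) = a\otimes1\}.
\]
\end{lemma}

\begin{proof}
The right hand side is selfadjoint, contains $1$, and is invariant under both actions.
If $a$ belongs to it, then $\tilde\psi(a^*a)-a^*a\otimes1\geq0$.
This element is killed by the faithful map $h\otimes\id$, since $(h\otimes\id)\tilde\psi = h(\cdot)1$.
Hence it is zero.
The same holds for $a^*$, so $a$ is in the multiplicative domain of $\tilde\psi$.
Thus the right hand side is a $*$-algebra.
Its closure is of the form $C(G/L)$ by~\cite[Theorem 3.1]{NY1}, and the identity $\tilde\psi(a)=a\otimes1$ persists on this closure.
\end{proof}

\begin{definition}
We call $L$ the \emph{Levi subgroup} of $G$.
\end{definition}

\begin{theorem}\label{thm:levi}
For a closed quantum subgroup $H$ of $G$, the following are equivalent:
\begin{enumerate}
\item $C(G/H)$ is a $D(G)$-boundary;
\item every $\hat G$-map $\chi\colon C(G)\to I$ agrees with $\eps(\cdot)1$ on $\cO(G/H)$;
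\item $L\subset H$.
\end{enumerate}
Moreover, $\cO(G/L)$ consists of the elements of $\cO(G)$ that lie in the multiplicative domain of $\Theta$.
\end{theorem}

\begin{proof}
Assume (1).
By Proposition~\ref{prop:unique}, the restriction of $\tilde\chi$ to $C(G/H)$ is the map $a\mapsto a\otimes1$.
Applying $\eps\otimes\id$ gives (2).

Assume (2).
Since $\Delta(\cO(G/H))\subset\cO(G)\otimes\cO(G/H)$, we have $\tilde\psi(a) = a_{(1)}\otimes\psi(a_{(2)}) = a\otimes1$ for $a\in\cO(G/H)$.
Thus $\cO(G/H)\subset\cO(G/L)$, which is (3).

Assume (3).
Both $\tilde\pi$ and the restriction of $\tilde\pi\Theta$ to $C(G/L)$ are injective $*$-homomorphisms.
Hence $\Theta$ embeds $C(G/L)$, and with it $C(G/H)$, as a Yetter--Drinfeld subalgebra of $Z$.
This gives (1), and it shows that $\cO(G/L)$ is in the multiplicative domain of $\Theta$.

Finally, let $a \in \cO(G)$ be in the multiplicative domain of $\Theta$.
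By equivariance, $\Delta(a)$ and $\beta(a)_s$ are in the multiplicative domains of $\id\otimes\Theta$ and $\Theta\otimes\id$, so their slices are in that of $\Theta$.
Such elements $a$ therefore form an invariant $*$-algebra, whose closure is some $C(G/H)$.
The map $\Theta$ is faithful, because $\omega\Theta=h$ for any $G$-invariant state $\omega$ on $Z$.
So it embeds $C(G/H)$ into $Z$, and $\cO(G/H) \subset \cO(G/L)$ by the implication from (1) to (3).
\end{proof}

In particular, $G$ is cuspidal if and only if $L=G$.

\subsection{Amenability of the radical}

\begin{theorem}\label{thm:radical}
Let $L\subset H\subset G$.
\begin{enumerate}
\item The map $r_H$ extends to a $*$-homomorphism $C(G)\to C(H)$, and $C(G/H)$ is nuclear.
\item The ideal $\ker r_H$ acts by zero on $I$, and $I = C(\partial_\FH\hat H)$ as an $\hat H$-algebra.
\item The Levi subgroup of $H$ is $L$.
\end{enumerate}
Consequently $L$ is the only cuspidal subgroup of $G$ whose homogeneous space is a $D(G)$-boundary.
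\end{theorem}

\begin{proof}
(1) On $\cO(G/H)$ the counit agrees with $\psi$, so it is bounded there.
Hence $h_Hr_H = \eps E_H$ extends to a state on $C(G)$.
Its GNS representation is the required extension of $r_H$.

This state is a weak$^*$ limit of states $\nu_i$ that are finite sums of functionals $h(c^*\cdot c)$ with $c\in\cO(G)$.
Each $\nu_i$ vanishes on all but finitely many spectral subspaces.
So $E_H(\id\otimes\nu_i)\Delta$ is a finite rank ucp map on $C(G/H)$.
These maps converge pointwise in norm to the identity, and $C(G/H)$ is nuclear.

(2) Represent the reduced crossed product of $I$ by $\hat G$ faithfully on a Hilbert space $\mathcal H$.
It contains $I$ and $C(G)$, and there $f\rhd b = f_{(1)}bS(f_{(2)})$.
By (1) and Arveson's theorem, $r_H$ extends to a ucp map $T\colon\cB(\mathcal H)\to\cB(L^2(H))$, and $C(G)$ is in its multiplicative domain.
Thus $T|_I$ is a $\hat G$-map for the action
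\[
 f\rhd x = r_H(f_{(1)})\,x\,r_H(S(f_{(2)}))
\]
on $\cB(L^2(H))$.
It is injective because $I$ is a boundary.
As $\ker r_H$ acts by zero on $\cB(L^2(H))$, it acts by zero on $I$.

Every $\hat H$-algebra is a $\hat G$-algebra through $r_H$, and between such algebras the $\hat G$-maps are the same as the $\hat H$-maps.
So $I$ is an $\hat H$-injective $\hat H$-boundary.

(3) Let $L'$ be the Levi subgroup of $H$.
For every closed subgroup $H'\subset H$ we have $r_H(\cO(G/H')) = \cO(H/H')$, since $r_H$ intertwines the two expectations.

If $\chi\colon C(H)\to I$ is an $\hat H$-map, then $\chi r_H$ is a $\hat G$-map on $C(G)$, so it agrees with the counit on $\cO(G/L)$.
Hence $\chi$ agrees with the counit on $\cO(H/L)$.
By (2) and Theorem~\ref{thm:levi} for $H$, we get $L'\subset L$.

Conversely, let $\chi\colon C(G)\to I$ be a $\hat G$-map.
It agrees with the counit on $\cO(G/H)$, so this algebra is in its multiplicative domain.
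By~\eqref{eq:ker}, $\chi$ vanishes on the $*$-ideal $\ker r_H$ of $\cO(G)$.
Thus $\chi = \chi'r_H$ for an $\cO(H)$-module map $\chi'\colon\cO(H)\to I$, and the minimal Stinespring representation of $\chi$ descends to a $*$-representation $\lambda$ of $\cO(H)$.
By Fell absorption, $(\id\otimes\lambda)\Delta$ extends to $C(H)$.
Therefore $(\id\otimes\chi')\Delta$ extends to a $D(H)$-map $C(H)\to C(H)\otimes I$.

By Proposition~\ref{prop:unique} for $H$, this map sends $a$ to $a\otimes1$ for $a \in C(H/L')$.
So $\chi'$ agrees with the counit on $\cO(H/L')$, and $\chi$ agrees with it on $\cO(G/L')$.
Theorem~\ref{thm:levi} now gives $L\subset L'$.

By (3), a subgroup $H\supset L$ is cuspidal exactly when $H=L$.
Together with Theorem~\ref{thm:levi}, this proves the last claim.
\end{proof}

\begin{proposition}\label{prop:kac}
The Levi subgroup contains every closed quantum subgroup of Kac type.
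It is itself of Kac type if and only if $\psi$ is scalar valued.
If $G$ is coamenable, then $L$ is the maximal Kac subgroup and $Z\cong C(G/L)$.
\end{proposition}

\begin{proof}
Let $K\subset G$ be of Kac type.
Then $h_Kr_K(f\rhd a) = \eps(f)h_Kr_K(a)$, so $E_K$ is a $D(G)$-map by~\eqref{eq:YD}.
Regarding $C(G)$ as a subalgebra of $\Ind I$, we see from Proposition~\ref{prop:unique} that $E_K$ is the identity on $C(G/L)$.
Hence $K\subset L$.

If $L$ is of Kac type, then $\Theta E_L=\Theta$ by the uniqueness of $\Theta$.
So $\psi = \psi E_L = \eps E_L(\cdot)1$.

Conversely, if $\psi$ is scalar valued, then $\tilde\psi$ is a $D(G)$-map from $C(G)$ to itself.
Thus $\Theta\tilde\psi=\Theta$, and $\tilde\psi = \tilde\pi\Theta$ is an idempotent.
Its image is $C(G/L)$ and it preserves $h$, so $\tilde\psi=E_L$ and $\psi=h_Lr_L$.
The equivariance of $\psi$ then says that $h_L(f_{(1)}aS(f_{(2)})) = \eps(f)h_L(a)$ for $a,f\in\cO(L)$.
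Equivalently, $S(f_{(2)})\kappa_L(f_{(1)}) = \eps(f)1$.
Applying the counit gives $\rho_L^2=1$, so $L$ is of Kac type.

If $G$ is coamenable, then $I=\C$, so $\psi$ is scalar valued.
Moreover $\tilde\pi(Z) \subset C(G)$ is a boundary containing $C(G/L)$, so it equals $C(G/L)$.
\end{proof}

\begin{corollary}\label{cor:nuc}
The quantum group $G$ is coamenable if and only if $L$ is.
If $C(G)$ is simple, or if $\hat G$ acts faithfully on some $\hat G$-boundary, then $G$ is cuspidal.
Furthermore, the following statements are equivalent:
\begin{enumerate}
\item every compact quantum group with nuclear reduced algebra is coamenable;
\item every cuspidal compact quantum group with nuclear reduced algebra is of Kac type.
\end{enumerate}
\end{corollary}

\begin{proof}
Coamenability passes to closed subgroups.
If $L$ is coamenable, then $\eps=\eps_Lr_L$ is bounded on $C(G)$ by Theorem~\ref{thm:radical}(1).
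The same result shows that $r_L$ is injective when $C(G)$ is simple.
Every $\hat G$-boundary admits an injective $\hat G$-map to $I$, so $\hat G$ acts on it through $\hat L$ by Theorem~\ref{thm:radical}(2).
A faithful action therefore forces $L=G$.

Statement (1) implies (2) by Proposition~\ref{prop:kac}.
Assume (2), and let $C(G)$ be nuclear.
Its quotient $C(L)$ is nuclear and $L$ is cuspidal, so $L$ is of Kac type.
A compact quantum group whose reduced algebra is nuclear and has a tracial state is coamenable, see~\cite{NV}.
Hence $L$ is coamenable, and so is $G$.
\end{proof}

Quantum groups of Kac type are cuspidal by Proposition~\ref{prop:kac}.
So are the quantum groups $O_F^+$ with $F$ of size at least $3$, because their duals have faithful boundary actions~\cite[Section 7]{KKSV}.
Thus in general $L$ is strictly larger than the maximal Kac subgroup.

\section{The Poisson boundary for the opposite $q$-traces}\label{sec:poisson}

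For a faithful normal state $\phi$ on $\ell^\infty(\hat G)$, put
\[
 H^\infty(\phi) = \{x\in\ell^\infty(\hat G) : (\phi\otimes\id)\hat\Delta(x) = x\}.
\]
We recall the following facts from~\cite{Iz}.
This space is a von Neumann algebra for the Choi--Effros product $x\cdot y$, and $\hat\Delta$ defines an action of $\hat G$ on it.
The counit $\hat\eps$ is a faithful normal state on it, and
\begin{equation}\label{eq:CE}
 \hat\eps(x\cdot y) = \lim_n\phi^{*n}(xy).
\end{equation}
A state $\eta$ on a $\hat G$-algebra is \emph{$\phi$-stationary} if $\phi P_\eta=\eta$.
This is the same as saying that $P_\eta$ takes values in $H^\infty(\phi)$.
Stationary states always exist by the Markov--Kakutani theorem.

Let $\mu$ be a probability measure on $\Irr(G)$ with full support, and set
\[
 \phi_\mu = \sum_s\mu(s)\phi_s,\qquad\check\phi_\mu = \sum_s\mu(s)\check\phi_s.
\]
The state $\phi_\mu$ is $G$-invariant, and $\mu$ is called \emph{ergodic} if $G$ acts ergodically on $H^\infty(\phi_\mu)$.
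Such a measure exists when $\Irr(G)$ is countable and the quantum dimension function is weakly amenable~\cite{NY3}.
For ergodic $\mu$ we have $Z = \cR(H^\infty(\phi_\mu))$ by~\cite[Section 3]{HHN}, and the invariant state of $Z$ is $\hat\eps$.

\begin{theorem}\label{thm:poisson}
Let $\mu$ be ergodic with full support.
Then $Z$ has a unique $\check\phi_\mu$-stationary state $\eta$.
Its Poisson integral $P_\eta\colon Z\to H^\infty(\check\phi_\mu)$ is a $*$-homomorphism with kernel $J$ and weakly dense image.
In particular, $H^\infty(\check\phi_\mu)=\C$ if and only if $G$ is coamenable.
\end{theorem}

\begin{proof}
Put $B = H^\infty(\check\phi_\mu)$ and $\nu=\hat\eps|_B$, so that $P_\nu$ is the inclusion of $B$ into $\ell^\infty(\hat G)$.
Let $F = P_{h\otimes\nu}$.
The state $\phi_\mu F$ on $\Ind B$ is $G$-invariant, and by~\eqref{eq:opp}
\[
 \phi_\mu F(1\otimes b) = \check\phi_\mu(b) = \nu(b).
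\]
So $h\otimes\nu$ is $\phi_\mu$-stationary.
Therefore $F$ is a $D(G)$-map $\Ind B\to Z$, and it is faithful by Lemma~\ref{lem:faithful}.

By Proposition~\ref{prop:unique}, there is at most one $\hat G$-map $Z\to B$, and any such map is multiplicative.
Hence the stationary state $\eta$ is unique, and $\sigma=P_\eta$ is a $*$-homomorphism.
Since $Z_0$ has a stationary state, uniqueness shows that $\sigma$ factors through $Z_0$.
As $\ker\sigma$ is a proper invariant ideal, we get $\ker\sigma=J$.

It remains to prove density.
Let $\gamma_t(x) = \rho^{it}x\rho^{-it}$ on $\ell^\infty(\hat G)$.
These automorphisms satisfy $\hat\Delta\gamma_t = (\gamma_t\otimes\gamma_t)\hat\Delta$, and they preserve $\phi_\mu$ and $\check\phi_\mu$.
They also preserve the regular elements, on which $\gamma_t = (\rho^{-it}\otimes\id)\alpha$.
So they act on both $Z$ and $B$.
The map $\gamma_t\sigma\gamma_{-t}$ is again a $\hat G$-map, so it equals $\sigma$.
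Thus the weak closure $B_0$ of $\sigma(Z)$ is $\gamma$-invariant.

Every state $\check\phi_\mu^{*n}$ has modular group $\gamma$.
By~\eqref{eq:CE}, the KMS condition passes to $\nu$, so $\gamma$ is the modular group of $\nu$ on $B$.
By Takesaki's theorem there is a $\nu$-preserving conditional expectation $E\colon B\to B_0$.

Let $b\in B$ with $E(b)=0$.
Then $\nu(\sigma(z)\cdot b)=0$ for all $z\in Z$.
By Lemma~\ref{lem:RN}, we get $b(f) = \nu(f\rhd b) = 0$ for all $f\in\cO(G)$, that is, $b=0$.
Hence $B_0=B$.
The last claim follows from Theorem~\ref{thm:coam}.
\end{proof}

As a consequence, faithfulness of the action on the Furstenberg--Hamana boundary of $\hat G$ can be tested on the separable algebra $Z_0$.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:poisson}, the $\cO(G)$-modules $Z_0$, $I$ and $H^\infty(\check\phi_\mu)$ have the same annihilator.
In particular $H^\infty(\check\phi_\mu)\subset\ell^\infty(\hat L)$.
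\end{corollary}

\begin{proof}
We have $Z_0\subset I$, and the Poisson integral of a stationary state embeds the module $I$ into $H^\infty(\check\phi_\mu)$.
On the latter, $\cO(G)$ acts by normal maps, and the image of $Z_0$ is weakly dense.
This proves the first claim.
By Theorem~\ref{thm:radical}(2), every $b\in H^\infty(\check\phi_\mu)$ then satisfies $b(f) = \hat\eps(f\rhd b) = 0$ for $f\in\ker r_L$.
\end{proof}

\section{Levi factorization for tensor functors}\label{sec:cat}

We use the terminology of~\cite[Section 6]{HY}.
Let $\cC$ be a rigid C$^*$-tensor category with simple unit, and let $\cD\supset\cC$ be a $\cC$-tensor category with simple unit.
Intermediate tensor categories are assumed to be closed under subobjects.
We say that $\cD$ is \emph{cuspidal over $\cC$} if $\cC$ is the only intermediate tensor category that is a boundary of $\cC$.
By~\cite[Theorem 6.2 and Corollary 6.3]{HY}, the boundaries of $\cC$ are the categories that embed into $\partial_\FH(\cC)$.

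\begin{theorem}\label{thm:cat}
There is a largest intermediate tensor category $\cC\subset\cD^\flat\subset\cD$ that is a boundary of $\cC$.
It is the only such boundary over which $\cD$ is cuspidal, and $\partial_\FH(\cD^\flat) = \partial_\FH(\cC)$.
\end{theorem}

\begin{proof}
By~\cite[Lemma 4.5 and Proposition 5.11]{HY}, the $\cC$-linear ucp transformations $\cD\to\hat\cC$ correspond to the states on $\cD(1)=\C$.
As $\partial_\FH(\cC)$ is injective and maps injectively to $\hat\cC$, there is exactly one $\cC$-linear ucp transformation $\Theta\colon\cD\to\partial_\FH(\cC)$.
The same holds for every intermediate category.
The transformation $\Theta$ is faithful, because it commutes with the faithful scalar valued maps $T\mapsto\bar R_U^*(T\otimes\id_{\bar U})\bar R_U$, where $\bar R_U$ is a duality morphism in $\cC$.

Consider the morphisms $T \in \cD(U,V)$, for $U,V\in\cC$, such that
\[
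 \Theta(T^*T) = \Theta(T)^*\Theta(T), \qquad \Theta(TT^*) = \Theta(T)\Theta(T)^*.
\]
They include the morphisms of $\cC$, and they are closed under linear combinations, adjoints and composition.
By $\cC$-linearity, they are also closed under tensoring with identities on either side.
So they define an intermediate tensor category $\cD^\flat$.
It is a boundary, because $\Theta$ embeds it into $\partial_\FH(\cC)$.
If $\cE$ is any intermediate boundary, then its embedding into $\partial_\FH(\cC)$ equals $\Theta|_\cE$ by uniqueness.
Hence $\cE\subset\cD^\flat$.

Fix such an $\cE$.
Suppose that a $\cC$-linear ucp transformation between $\cE$-tensor categories is the identity on $\cE$.
Then $\cE$ is in its multiplicative domain.
As every object of $\cE$ is a subobject of an object of $\cC$, the transformation extends uniquely to an $\cE$-linear one.
It follows that $\partial_\FH(\cC)$ is $\cE$-injective.
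It is also a boundary of $\cE$, since $\cE$-linear transformations are $\cC$-linear.
Thus $\partial_\FH(\cE) = \partial_\FH(\cC)$, and $\Theta$ is also the canonical transformation for the inclusion $\cE\subset\cD$.

The largest boundary of $\cE$ inside $\cD$ is therefore $\cD^\flat$ again.
So $\cD$ is cuspidal over $\cE$ if and only if $\cE=\cD^\flat$.
\end{proof}

Under the duality of~\cite{NY1}, the algebras $C(G)$ and $C(G/H)$ correspond to the fiber functor and to the restriction functor $\Rep(G)\to\Rep(H)$.
Boundaries correspond to boundaries by~\cite[Section 6.1]{HY}.
So for the fiber functor of $G$ we have $\cD^\flat = \Rep(L)$, and
\[
 \partial_\FH(\Rep(L)) = \partial_\FH(\Rep(G)).
\]

\begin{example}
Let $K_q$, with $q>0$ and $q\neq1$, be the $q$-deformation of a compact connected semisimple Lie group with maximal torus $T$.
Let $G$ be the quantum group defined by any unitary fiber functor $F$ on $\Rep(K_q)$.
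We have $\partial_\FH D(K_q) = K_q/T$ by~\cite{HHN}.
So the boundaries of $\Rep(K_q)$ are the categories $\Rep(H)$ with $T\subset H\subset K_q$.
These subgroups include the $q$-deformations of the standard Levi subgroups, which explains our terminology.
By Theorem~\ref{thm:cat}, there is a smallest such $H$ for which $F$ factors through $\Rep(H)$, and the Levi subgroup of $G$ is monoidally equivalent to it.
By Theorem~\ref{thm:radical}, every boundary action of $\hat G$ comes from the dual of this subgroup.
\end{example}

\end{document}
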